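\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Small cancellation groups as compact quantum metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes associated a spectral triple with every word length function on a finitely generated group, and Rieffel asked when it defines a compact quantum metric space. We prove that it does for the standard word length of every finitely generated $C'(1/14)$ small cancellation group, with no restriction on the number of relators or on torsion. This gives continuum many groups with Rieffel's property. The proof rests on a new criterion, which contains that of Ozawa and Rieffel for groups: it suffices that $\Vert x\Vert_4^4/\Vert x\Vert_2^4=O(r^\beta)$ for some $\beta<2$ and all $x$ supported on the sphere of radius $r$. We also answer the question of Hawkins, Skalski, White and Zacharias for all metrically equicontinuous actions of these groups on commutative C$^\ast$-algebras.
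\end{abstract}


\maketitle

\section*{Introduction}

Connes observed in \cite{Connes89} that a proper length function $\ell$ on a discrete group $G$ can serve as a Dirac operator for the reduced group C$^\ast$-algebra. If $M_\ell$ denotes multiplication by $\ell$, then $(\mathbb{C}[G],\ell^2(G),M_\ell)$ is a spectral triple, and
\[
(\psi,\psi')\mapsto\sup\{|\psi(x)-\psi'(x)|\mid x\in\mathbb{C}[G],\ \Vert[M_\ell,x]\Vert\leq1\}
\]
is a metric, possibly with infinite values, on the state space of $C_r^\ast(G)$. For $G=\mathbb{Z}$ one recovers the Monge--Kantorovich metric on the probability measures of the circle. In Rieffel's terminology \cite{Rieffel98}, \cite{Rieffel04}, one has a \emph{compact quantum metric space} if this metric induces the weak-$\ast$ topology. The triple is then called a \emph{spectral metric space}.

Hawkins, Skalski, White and Zacharias \cite{HSWZ13} combined $M_\ell$ with a Dirac operator on a coefficient algebra to obtain spectral triples on crossed products. The first part of the following question goes back to \cite{Rieffel02}, and the second to \cite{HSWZ13}.

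\begin{question*}
For which finitely generated groups does a word length function give a spectral metric space? When is the same true for the associated triples on crossed products?
\end{question*}

The first part has a positive answer for free Abelian groups \cite{Rieffel02}, for hyperbolic groups \cite{OzawaRieffel} (see also \cite{Austad26}), and for groups of polynomial growth \cite{ChristRieffel}. Austad and Kyed \cite{AK26} showed that one may add a direct factor which is finite, Abelian or infinite dihedral. The second part was answered for $\mathbb{Z}$ in \cite{HSWZ13}, for virtually Abelian groups by Klisse \cite{Klisse23}, and for groups of polynomial growth by Austad, Kaad and Kyed \cite{AKK}. All of these groups are finitely presented, and they are built from groups that are hyperbolic or doubling.

Some hypothesis is needed. Klisse \cite{Klisse26} showed that the answer is negative for $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{F}_2$. Even the rapid decay property, which suffices if one uses iterated commutators \cite{AC04}, does not suffice for a single commutator \cite{AK26}.

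In this article we treat small cancellation groups with an arbitrary set of relators. Their Cayley graphs may contain isometrically embedded circles of unbounded length. We say that $(G,\ell)$ has \emph{thin spheres} if there are $C\geq1$ and $\beta<2$ such that
\[
\Vert x^\ast x\Vert_2^2\leq C(1+r)^\beta\Vert x\Vert_2^4
\]
whenever $x\in\mathbb{C}[G]$ is supported on the sphere of radius $r$. This condition mentions neither operator norms nor commutators. For indicator functions, it bounds the number of solutions of $g_1^{-1}g_2=g_3^{-1}g_4$ in a subset of a sphere.

\begin{theorem*}[see Theorem \ref{Criterion}]
If $(G,\ell)$ has thin spheres, then $(\mathbb{C}[G],\ell^2(G),M_\ell)$ is a spectral metric space.
\end{theorem*}

\begin{theorem*}[see Theorem \ref{SphereEstimate} and Corollary \ref{MainCorollary}]
Let $G=\langle S\mid R\rangle$ be a $C'(1/14)$ presentation with $S$ finite and $R$ arbitrary, and let $\ell$ be the word length with respect to $S$. Then $(G,\ell)$ has thin spheres, so its spectral triple is a spectral metric space. Moreover, for every $0<\eta<1/4$ there is a constant $K_\eta$, independent of the group, such that
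\[
\Vert x\Vert\leq K_\eta\bigl(\Vert[M_\ell,x]\Vert+\Vert x\Vert_2\bigr)^{1-\eta}\Vert x\Vert_2^{\eta}\qquad\text{for all }x\in\mathbb{C}[G].
\]
\end{theorem*}

\begin{corollary*}[see Proposition \ref{Crossed} and Corollary \ref{MainCorollary}]
Let such a group act metrically equicontinuously on a commutative unital C$^\ast$-algebra carrying a spectral metric space. Then the triple of \cite{HSWZ13} on the reduced crossed product is a spectral metric space.
\end{corollary*}

The second theorem applies to continuum many groups. Among them are groups with unsolvable word problem and groups with finite subgroups of unbounded order.

The proof of the criterion starts from the fact that an element with a bounded commutator almost preserves annuli. This also underlies \cite{OzawaRieffel} and \cite{ChristRieffel}. We apply it to $x$ acting on the vector $x\delta_e$. The result is a nonlinear bound for $\Vert x^2\Vert_2$, which we iterate along the powers of $x$ in the manner of Moser \cite{Moser}. On the geometric side, the closest earlier work is the proof of rapid decay for $C'(1/10)$ groups by Arzhantseva and Dru\c{t}u \cite{AD12}. As they do, we use the relators running along a geodesic and Strebel's analysis of triangles \cite{Strebel}. Our final count is a form of the centroid method, see \cite{Sapir}. Rapid decay only requires a count that is polynomial, whereas we need the exponent to be less than two.

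We do not settle the question in general. Thinness of spheres already fails for $\mathbb{Z}^3$, and our method gives no result for higher rank lattices or general mapping class groups. It also does not cover graphical small cancellation groups. \\

\noindent\emph{Structure.} Section 1 fixes notation and collects the facts that we quote. In Section 2 we prove the criterion and pass to crossed products. Section 3 contains the estimate on spheres in small cancellation groups, and Section 4 gives examples.

\section{Preliminaries}

\subsection{General notation}

All groups are countable and discrete, with neutral element $e$. We view $x\in\mathbb{C}[G]$ both as a finitely supported function and as a left convolution operator on $\ell^2(G)$. We write $\Vert x\Vert$ for the operator norm, $\Vert x\Vert_2$ for the $\ell^2$-norm, and $\tau(x):=x(e)$ for the canonical trace. The formula
\[
\Vert x\Vert_4:=\Vert x^\ast x\Vert_2^{1/2}=\Vert xx^\ast\Vert_2^{1/2}
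\]
defines a norm, namely the $L^4$-norm of $\tau$. Since $\tau$ is faithful on $C_r^\ast(G)$, we have $\Vert x\Vert=\lim_n\Vert x^n\Vert_2^{1/n}$ for self-adjoint $x$. The cardinality of a set $F$ is $\#F$.

\subsection{Length functions and compact quantum metric spaces}

A \emph{length function} is a map $\ell:G\to\mathbb{R}_+$ which is subadditive, invariant under inversion, and zero exactly at $e$. It is \emph{proper} if all balls $\{\ell\leq r\}$ are finite. For an integer $r\geq0$ we call
\[
S_r:=\{g\in G\mid r\leq\ell(g)<r+1\}
\]
the \emph{sphere} of radius $r$. For $x\in\mathbb{C}[G]$ put
\[
L(x):=\Vert[M_\ell,x]\Vert,\qquad N(x):=L(x)+\Vert x\Vert_2.
\]
The semi-norm $L$ is $\ast$-invariant and satisfies the Leibniz inequality. Applying the commutator to $\delta_e$ gives
\begin{equation}\label{Column}
\Vert M_\ell x\Vert_2\leq L(x),\qquad\Vert(1+M_\ell)x\Vert_2\leq N(x).
\end{equation}

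A spectral triple $(\mathcal{A},\mathcal{H},D)$ on a unital C$^\ast$-algebra $A$ is \emph{non-degenerate} if $A$ acts faithfully and only the scalars in $\mathcal{A}$ commute with $D$. By \eqref{Column}, the triple of a proper length function is non-degenerate. We use Rieffel's criterion in the following form.

\begin{theorem}[{\cite[Theorem 1.8]{Rieffel98}}]\label{RieffelCriterion}
A non-degenerate spectral triple $(\mathcal{A},\mathcal{H},D)$ on $A$ is a spectral metric space if and only if $\{a\in\mathcal{A}\mid\Vert[D,a]\Vert\leq1\}$ has totally bounded image in $A/\mathbb{C}1$.
\end{theorem}

\subsection{Small cancellation groups}\label{SmallCancellation}

Let $R$ be a set of non-empty cyclically reduced words over $S\cup S^{-1}$, closed under inversion and cyclic permutation. The presentation $G=\langle S\mid R\rangle$ satisfies $C'(1/14)$ if every common prefix of two distinct words $w,w'\in R$ has length less than $|w|/14$. Relators may be proper powers.

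The Cayley graph has vertex set $G$ and one edge from $g$ to $gs$ for each $g\in G$ and $s\in S$. Its metric is $d(g,h)=\ell(g^{-1}h)$, where $\ell$ is the word length. A \emph{cell} is the subgraph traced by a closed path whose label lies in $R$. Its \emph{size} $|\Theta|$ is the length of that label. We need two properties of cells.

\begin{enumerate}
\item[(C1)] Every cell is an embedded cycle and contains every geodesic between two of its vertices. In particular, if a cell $\Theta$ meets a geodesic $\gamma$, then $\Theta\cap\gamma$ is a path of length at most $|\Theta|/2$.
\item[(C2)] A path contained in two distinct cells $\Theta,\Theta'$ has length less than $\min\{|\Theta|,|\Theta'|\}/14$.
\end{enumerate}
Property (C1) holds for all $C'(1/6)$ presentations, see \cite[Lemma 2.15]{GruberSisto}. For (C2), read both cycles starting along the given path. This gives two distinct words of $R$ with a common prefix.

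We also use van Kampen's lemma \cite[Chapter V]{LyndonSchupp}: every closed path in the Cayley graph is the boundary path of a reduced van Kampen diagram. In such a diagram, every interior arc on the boundary of a face $\Pi$ has length less than $|\partial\Pi|/14$.

\section{Spectral triples of groups with thin spheres}

Throughout this section, $\ell$ is a proper length function on $G$.

\subsection{Thin spheres}

\begin{definition}\label{Thin}
The pair $(G,\ell)$ has \emph{thin spheres} if there are $C\geq1$ and $0<\beta<2$ such that
\begin{equation}\label{ThinInequality}
\Vert x\Vert_4^4\leq C(1+r)^\beta\Vert x\Vert_2^4
\end{equation}
for every integer $r\geq0$ and every $x\in\mathbb{C}[G]$ supported in $S_r$.
\end{definition}

By a standard squaring argument, this implies rapid decay.

\begin{lemma}\label{RD}
Assume \eqref{ThinInequality}. If $x=x^\ast$ is supported in $\{\ell\leq\rho\}$, then
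\[
\Vert x\Vert\leq4C^{1/2}(1+\rho)^{1+\beta/2}\Vert x\Vert_2.
\]
\end{lemma}

\begin{proof}
Put $B:=C^{1/2}(1+\rho)^{1+\beta/2}$. The support of $x$ meets at most $1+\rho$ spheres. The triangle inequality for $\Vert\cdot\Vert_4$ and the Cauchy--Schwarz inequality therefore give $\Vert x^2\Vert_2\leq B\Vert x\Vert_2^2$. Since $x^{2^k}$ is supported in $\{\ell\leq2^k\rho\}$, we get in the same way $\Vert x^{2^{k+1}}\Vert_2\leq4^kB\Vert x^{2^k}\Vert_2^2$. Thus $b_k:=4^{k+1}B\Vert x^{2^k}\Vert_2$ satisfies $b_{k+1}\leq b_k^2$, and $\Vert x\Vert=\lim_kb_k^{1/2^k}\leq b_0$.
\end{proof}

The next lemma holds for every length function. It is a first order version of the IMS localization formula for Schr\"odinger operators \cite[Chapter 3]{CFKS}. For $w\geq1$, let $\chi_w(u):=(2/w)^{1/2}\sin(\pi u/w)$ for $0\leq u\leq w$, and let $\chi_w$ vanish elsewhere. In $L^2(\mathbb{R})$, the function $\chi_w$ has norm $1$ and its derivative has norm $\pi/w$.

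\begin{lemma}\label{Localization}
Let $y,z\in\mathbb{C}[G]$ and $w\geq1$, and put $z_u(g):=\chi_w(\ell(g)-u)z(g)$ for $u\in\mathbb{R}$. Then
\[
\Vert yz\Vert_2\leq\Bigl(\int_{\mathbb{R}}\Vert yz_u\Vert_2^2\,du\Bigr)^{1/2}+\frac{\pi}{w}L(y)\Vert z\Vert_2.
\]
\end{lemma}

\begin{proof}
Define an isometry $V:\ell^2(G)\to L^2(\mathbb{R},\ell^2(G))$ by $(V\xi)(u):=\chi_w(M_\ell-u)\xi$. The unitary inverse Fourier transform in $u$ sends $V\xi$ to the function $\theta\mapsto\widehat{\chi}_w(\theta)e^{i\theta M_\ell}\xi$, and it commutes with the pointwise action of $y$. Since $\Vert[e^{i\theta M_\ell},y]\Vert\leq|\theta|L(y)$, we obtain
\[
\Vert V(yz)-yVz\Vert^2\leq L(y)^2\Vert z\Vert_2^2\int_{\mathbb{R}}\theta^2|\widehat{\chi}_w(\theta)|^2\,d\theta=\frac{\pi^2}{w^2}L(y)^2\Vert z\Vert_2^2.
\]
The claim follows because $\Vert V(yz)\Vert=\Vert yz\Vert_2$ and $(Vz)(u)=z_u$.
\end{proof}

\subsection{Group C$^\ast$-algebras as compact quantum metric spaces}

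By \eqref{Column}, most of the $\ell^2$-mass of $y$ lies within radius about $N(y)/\Vert y\Vert_2$. The condition $\beta<2$ is what makes the loss in \eqref{ThinInequality} affordable at this radius.

\begin{proposition}\label{Nash}
Assume \eqref{ThinInequality}, and put $\eta:=(2-\beta)/4$ and $K:=3C^{1/2}+2\pi$. Then every self-adjoint $y\in\mathbb{C}[G]$ satisfies
\[
\Vert y^2\Vert_2\leq KN(y)^{1-\eta}\Vert y\Vert_2^{1+\eta}.
\]
\end{proposition}

\begin{proof}
We may assume $y\neq0$. Let $w\geq1$, and define $y_u$ as in Lemma \ref{Localization} with $z=y$. The trace property gives
\[
\Vert yy_u\Vert_2^2=\tau(y^2y_uy_u^\ast)\leq\Vert y^2\Vert_2\Vert y_u\Vert_4^2.
\]
The support of $y_u$ meets at most $w+2\leq3w$ spheres. Splitting $y_u$ accordingly and using \eqref{ThinInequality}, we find
\[
\Vert y_u\Vert_4^2\leq3wC^{1/2}\sum_{g\in G}(1+\ell(g))^{\beta/2}|y_u(g)|^2.
\]
Integrate over $u$, and apply H\"older's inequality and \eqref{Column}:
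\[
\int_{\mathbb{R}}\Vert y_u\Vert_4^2\,du\leq3wC^{1/2}\sum_{g\in G}(1+\ell(g))^{\beta/2}|y(g)|^2\leq3wC^{1/2}N(y)^{\beta/2}\Vert y\Vert_2^{2-\beta/2}=:B.
\]
By Lemma \ref{Localization},
\[
\Vert y^2\Vert_2\leq\bigl(B\Vert y^2\Vert_2\bigr)^{1/2}+\frac{\pi}{w}N(y)\Vert y\Vert_2\leq\frac{B+\Vert y^2\Vert_2}{2}+\frac{\pi}{w}N(y)\Vert y\Vert_2.
\]
With $q:=\Vert y\Vert_2/N(y)\in(0,1]$, this rearranges to
\[
\Vert y^2\Vert_2\leq N(y)\Vert y\Vert_2\bigl(3C^{1/2}wq^{2\eta}+2\pi w^{-1}\bigr).
\]
Now choose $w:=q^{-\eta}$.
\end{proof}

\begin{theorem}\label{Criterion}
Assume that $(G,\ell)$ has thin spheres, and let $\eta$ and $K$ be as in Proposition \ref{Nash}. Then
\begin{equation}\label{Interpolation}
\Vert x\Vert\leq2^{1+1/\eta}KN(x)^{1-\eta}\Vert x\Vert_2^\eta\qquad\text{for all }x\in\mathbb{C}[G],
\end{equation}
and $(\mathbb{C}[G],\ell^2(G),M_\ell)$ is a spectral metric space.
\end{theorem}

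\begin{proof}
First let $x=x^\ast$ with $\Vert x\Vert=1$, and put $a_k:=\Vert x^{2^k}\Vert_2$. The Leibniz inequality gives $N(x^n)\leq nN(x)$. Proposition \ref{Nash} therefore yields
\[
a_{k+1}\leq2^kKN(x)^{1-\eta}a_k^{1+\eta}.
\]
Equivalently, the numbers
\[
c_k:=\bigl(2^{k+1/\eta}KN(x)^{1-\eta}\bigr)^{1/\eta}a_k
\]
satisfy $c_{k+1}\leq c_k^{1+\eta}$. If $c_0<1$, then $c_k\leq c_0^{(1+\eta)^k}$, and hence $4^ka_k\to0$. But if $x$ is supported in $\{\ell\leq\rho\}$, then Lemma \ref{RD} applied to $x^{2^k}$ gives
\[
1\leq4^{k+1}C^{1/2}(1+\rho)^2a_k\qquad\text{for all }k.
\]
So $c_0\geq1$, which means $1\leq2^{1/\eta}KN(x)^{1-\eta}\Vert x\Vert_2^\eta$. The radius $\rho$ does not appear in this bound. Inequality \eqref{Interpolation} follows by homogeneity and by splitting a general element into its real and imaginary parts.

Now let $\mathcal{E}:=\{x\in\mathbb{C}[G]\mid L(x)\leq1,\ \tau(x)=0\}$. By \eqref{Column} and properness of $\ell$, this set is totally bounded for $\Vert\cdot\Vert_2$. In particular $N$ is bounded on $\mathcal{E}-\mathcal{E}$. By \eqref{Interpolation} there is a constant $K'$ with $\Vert x-x'\Vert\leq K'\Vert x-x'\Vert_2^\eta$ for $x,x'\in\mathcal{E}$. Hence $\mathcal{E}$ is totally bounded in $C_r^\ast(G)$, and Theorem \ref{RieffelCriterion} applies.
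\end{proof}

\subsection{Crossed products with commutative coefficients}

Let $(\mathcal{A},\mathcal{H}_A,D_A)$ be an odd spectral metric space on a separable unital C$^\ast$-algebra $A$. An action of $G$ on $A$ is \emph{metrically equicontinuous} if it preserves $\mathcal{A}$ and $\sup_g\Vert[D_A,g.a]\Vert<\infty$ for all $a\in\mathcal{A}$. An element $x=\sum_ga_g\lambda_g$ of $C_c(G,\mathcal{A})$ acts on $\mathcal{H}:=\mathcal{H}_A\otimes\ell^2(G)$ as the matrix $(s^{-1}.a_{st^{-1}})_{s,t\in G}$. By \cite[Theorem 2.7]{HSWZ13}, in the form given in \cite[Section 2]{Klisse23}, the operator
\[
D:=\begin{pmatrix}0&D_A\otimes1-i\otimes M_\ell\\ D_A\otimes1+i\otimes M_\ell&0\end{pmatrix}
\]
defines a non-degenerate even spectral triple $(C_c(G,\mathcal{A}),\mathcal{H}\oplus\mathcal{H},D)$ on $A\rtimes_rG$.

The following statement needs no amenability assumption. For related results on amenable groups and on tensor products, see \cite{AKK} and \cite{AK26}.

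\begin{proposition}\label{Crossed}
Suppose that $A$ is commutative and that $(\mathbb{C}[G],\ell^2(G),M_\ell)$ is a spectral metric space. Then $(C_c(G,\mathcal{A}),\mathcal{H}\oplus\mathcal{H},D)$ is a spectral metric space.
\end{proposition}

\begin{proof}
Write $A=C(\Omega)$. The metric on the state space restricts to a metric $d_A$ which induces the topology of $\Omega$. By Theorem \ref{RieffelCriterion}, the $G$-orbit of every element of $\mathcal{A}$ is totally bounded, and by density the same holds for $A$. Thus the image of $G$ in $\operatorname{Aut}(A)$ has compact closure $H$ in the point-norm topology. The group $H$ acts continuously on $\Omega$, and we give it its Haar probability measure.

Fix $\omega_0\in\Omega$. Let $\mathcal{Q}$ be the set of all $x=\sum_ga_g\lambda_g\in C_c(G,\mathcal{A})$ with
\[
\Vert[D_A\otimes1,x]\Vert\leq1,\qquad\Vert[1\otimes M_\ell,x]\Vert\leq1,\qquad a_e(\omega_0)=0.
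\]
Both commutator norms are at most $\Vert[D,x\oplus x]\Vert$, so it suffices to show that $\mathcal{Q}$ is totally bounded.

For $\omega\in\Omega$ let $x_\omega:=(a_{st^{-1}}(s\omega))_{s,t}\in\mathcal{B}(\ell^2(G))$. Then $\Vert x\Vert=\sup_\omega\Vert x_\omega\Vert$, and $\Vert[M_\ell,x_\omega]\Vert\leq1$ for $x\in\mathcal{Q}$. If $\xi,\xi'\in\ell^2(G)$ are finitely supported unit vectors, the function $\omega\mapsto\langle x_\omega\xi,\xi'\rangle$ belongs to $\mathcal{A}$, and its commutator with $D_A$ is a slice of $[D_A\otimes1,x]$. Hence
\begin{equation}\label{Equicontinuity}
\Vert x_\omega-x_{\omega'}\Vert\leq d_A(\omega,\omega')\qquad(x\in\mathcal{Q}).
\end{equation}
In particular $\Vert a_e\Vert\leq\operatorname{diam}\Omega$. By \eqref{Equicontinuity} and compactness of $\Omega$, it remains to prove that $\{x_\omega\mid x\in\mathcal{Q}\}$ is totally bounded for each fixed $\omega$.

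Let $\varepsilon>0$. By the Peter--Weyl theorem there are a unitary representation $\sigma$ of $H$ on some $\mathbb{C}^n$ and a matrix coefficient $f\geq0$ of $h\mapsto\sigma(h)^\ast$ such that $\int f=1$ and $\int f(h)d_A(h\omega,\omega)\,dh<\varepsilon$. Put $\widehat{a}_g:=\int a_g(h\omega)\sigma(h)^\ast\,dh$. By left invariance of the Haar measure, the $(s,t)$-entry of $\int x_{h\omega}\otimes\sigma(h)^\ast\,dh$ is $\widehat{a}_{st^{-1}}\sigma(s)$. Therefore
\[
\int_Hx_{h\omega}\otimes\sigma(h)^\ast\,dh=yU,\qquad\text{where}\quad y:=\sum_g\lambda_g\otimes\widehat{a}_g\sigma(g),\quad U:=\bigoplus_{t\in G}\sigma(t).
\]
The unitary $U$ commutes with $M_\ell\otimes1$. So the $n^2$ entries of $y\in M_n(\mathbb{C}[G])$ lie in the set $\{z\mid L(z)\leq1,\ |\tau(z)|\leq\operatorname{diam}\Omega\}$, which is totally bounded by assumption. The operator $\int f(h)x_{h\omega}\,dh$ is a fixed slice of $yU$, so it ranges over a totally bounded set as $x$ ranges over $\mathcal{Q}$. By \eqref{Equicontinuity} it is within $\varepsilon$ of $x_\omega$.
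\end{proof}

\section{Small cancellation groups have thin spheres}

In this section $G=\langle S\mid R\rangle$ is a $C'(1/14)$ presentation with $S$ finite, and $\ell$ is the word length with respect to $S$. We prove the following estimate.

\begin{theorem}\label{SphereEstimate}
If $r\geq1$ and $x\in\mathbb{C}[G]$ is supported in $S_r$, then
\[
\Vert x\Vert_4^4\leq10^8\,r\bigl(1+\log_2(7r)\bigr)^4\Vert x\Vert_2^4.
\]
\end{theorem}

Before turning to the proof, we deduce the results stated in the introduction.

\begin{corollary}\label{MainCorollary}
The triple $(\mathbb{C}[G],\ell^2(G),M_\ell)$ is a spectral metric space. So is the triple of \cite{HSWZ13} for every metrically equicontinuous action of $G$ on a commutative spectral metric space. For $0<\eta<1/4$ we have $\Vert x\Vert\leq K_\eta N(x)^{1-\eta}\Vert x\Vert_2^\eta$ on $\mathbb{C}[G]$, where $K_\eta$ depends only on $\eta$.
\end{corollary}

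\begin{proof}
Put $\beta:=2-4\eta\in(1,2)$. By Theorem \ref{SphereEstimate}, inequality \eqref{ThinInequality} holds with a constant depending only on $\beta$. Apply Theorem \ref{Criterion} and Proposition \ref{Crossed}.
\end{proof}

\subsection{Geodesic triangles}

We say that a cell $\Theta$ \emph{follows} a geodesic $\gamma$ if the path $\Theta\cap\gamma$ has length at least $|\Theta|/7$. The next lemma is a coarse form of Strebel's classification of triangles \cite{Strebel}. We derive it from the same curvature count.

\begin{lemma}\label{Triangle}
In a geodesic triangle with vertices in $G$, every side $\gamma$, with at most one exception, has the following property: each edge of $\gamma$ lies on another side, or on a cell which follows both $\gamma$ and another side. If one side is a single vertex, there is no exception.
\end{lemma}

\begin{proof}
Take a reduced van Kampen diagram whose boundary path is the triangle. An edge of a side which bounds no face is traversed twice by the boundary path. Geodesics are simple paths, so it lies on another side. All other edges of the sides lie on the boundaries of the disc components of the diagram.

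Let $\Delta$ be a disc component. The boundary path of the diagram runs once around $\partial\Delta$, interrupted by closed excursions at cut vertices. No such excursion fits into one side, so each contains a corner of the triangle in its interior. Hence there are at most three \emph{break points} on $\partial\Delta$ which divide it into subpaths of sides. Moreover, at most one disc component has edges on all three sides. Indeed, a second one would lie in an excursion from the first. That excursion would contain an entire side, and the first component would have no edge on this side.

For a face $\Pi$ of $\Delta$, call the total length of its edges on $\partial\Delta$ its \emph{exterior length}. We claim:
\begin{enumerate}
\item[(a)] every face $\Pi$ has exterior length greater than $\frac{9}{14}|\partial\Pi|$;
\item[(b)] at most one face $\Pi$ of $\Delta$ has edges on all three sides, and its exterior length is greater than $\frac{11}{14}|\partial\Pi|$.
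\end{enumerate}
This is clear if $\Delta$ has a single face. Otherwise, suppress all vertices of degree two in $\Delta$, and call the resulting edges arcs. For a face $\Pi$, let $a(\Pi)$ be the number of its exterior arcs and $i(\Pi)$ the number of its interior arcs, counted with multiplicity. Let $b(\Pi)$ be the number of break points in the interiors of its exterior arcs. Then $i(\Pi)\geq a(\Pi)$, and the exterior part of $\partial\Pi$ consists of $n(\Pi):=a(\Pi)+b(\Pi)$ subpaths of sides.

If $\Delta$ has $V$ vertices, $E$ arcs and $F$ faces, then $V-E+F=1$, $3V\leq2E$ and $2E=\sum_\Pi(2a(\Pi)+i(\Pi))$. It follows that $\sum_\Pi(6-2a(\Pi)-i(\Pi))\geq6$. Since $\sum_\Pi b(\Pi)\leq3$, we get
\begin{equation}\label{Curvature}
\sum_\Pi\kappa(\Pi)\leq3,\qquad\text{where }\kappa(\Pi):=2a(\Pi)+i(\Pi)+3b(\Pi)-6.
\end{equation}
Interior arcs are shorter than $|\partial\Pi|/14$, and a geodesic subpath of $\partial\Pi$ has length at most $|\partial\Pi|/2$. So if $n(\Pi)=0$, then $i(\Pi)\geq15$ and $\kappa(\Pi)\geq9$. If $n(\Pi)=1$, then $i(\Pi)\geq8$ and $\kappa(\Pi)\geq4$. If $n(\Pi)\geq2$, then $\kappa(\Pi)\geq3n(\Pi)-6\geq0$. All terms in \eqref{Curvature} are thus non-negative, and each is at most $3$. Consequently $n(\Pi)\in\{2,3\}$, at most one face has $n(\Pi)=3$, and $i(\Pi)\leq9-2n(\Pi)$. This proves (a) and (b).

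Let $\Theta$ be the cell onto which $\partial\Pi$ is mapped. By (C1), each side accounts for at most $|\Theta|/2$ of the exterior length of $\Pi$. If $\Pi$ has edges on at most two sides, then by (a) it has edges on exactly two, and each accounts for more than $|\Theta|/7$. So $\Theta$ follows both. In the whole diagram, at most one face has edges on all three sides. By (b) its cell follows at least two of them, because $\frac12+\frac17+\frac17=\frac{11}{14}$. The remaining side is the only possible exception. No such face exists if one side is a single vertex.
\end{proof}

From now on we also regard each vertex as a \emph{degenerate cell} of size $1$, which follows every geodesic passing through it. A non-degenerate cell which follows a geodesic has size at least $2$.

We next find a vertex on one side of a triangle which can be located from each of the three sides. The last condition in the lemma makes such vertices sparse when the cells are large. This is the source of the subquadratic bound.

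\begin{lemma}\label{Switch}
Let $\gamma$ be a geodesic from $t$ to $s$, let $\gamma'$ be a geodesic from $t$ to $s'$, and let $\gamma''$ be a geodesic between $s$ and $s'$. After possibly interchanging $(\gamma,s)$ and $(\gamma',s')$, there are possibly degenerate cells $\Theta',\Theta''$ and a vertex $v\in\gamma\cap\Theta'\cap\Theta''$ such that:
\begin{enumerate}
\item $\Theta'$ follows $\gamma$ and $\gamma'$;
\item $\Theta''$ follows $\gamma$ and $\gamma''$;
\item $v$ is an endpoint of $\gamma\cap\Theta$ for some $\Theta\in\{\Theta',\Theta''\}$ of maximal size.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is not the exceptional side in Lemma \ref{Triangle}. Let $U'$ be the set of vertices of $\gamma$ lying on a possibly degenerate cell which follows $\gamma$ and $\gamma'$. Define $U''$ in the same way with $\gamma''$. Then $t\in U'$ and $s\in U''$, and each edge of $\gamma$ has both endpoints in $U'$ or both in $U''$. So $U'\cap U''\neq\emptyset$. This gives $v,\Theta',\Theta''$ satisfying everything except possibly (3). If both cells are degenerate, (3) holds too.

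\emph{Case 1: neither cell is degenerate.} If $\Theta'=\Theta''$, replace $v$ by an endpoint of $\gamma\cap\Theta'$. Otherwise suppose that $|\Theta'|\geq|\Theta''|$, the other case being the same. By (C2), the path $\gamma\cap\Theta''$ is not contained in the path $\gamma\cap\Theta'$. The two paths meet, so the first contains an endpoint of the second. Replace $v$ by that endpoint.

\emph{Case 2: exactly one cell is degenerate.} Suppose that $\Theta''=\{v\}$, so that $v\in\gamma''$. Let $u$ be the endpoint of $\gamma\cap\Theta'$ closest to $s$. The parts of $\gamma$ and $\gamma''$ between $v$ and $s$ form a triangle in which one side is a single vertex, and $u$ lies on the first of these parts. By Lemma \ref{Triangle}, $u$ lies on a possibly degenerate cell which follows $\gamma$ and $\gamma''$. Replace $v$ by $u$ and $\Theta''$ by this cell. If it is degenerate, (3) holds. If not, we are in Case 1. When $\Theta'=\{v\}$, argue in the same way with $t$ and $\gamma'$ in place of $s$ and $\gamma''$.
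\end{proof}

\subsection{Counting cells}

For $m\in\{1,2,4,\dots\}$, an \emph{$m$-cell} is a possibly degenerate cell $\Theta$ with $m\leq|\Theta|<2m$. It has fewer than $2m$ vertices and diameter less than $m$.

\begin{lemma}\label{Packing}
A subpath of length $n$ of a geodesic $\gamma$ meets at most $14n/m+15$ of the $m$-cells which follow $\gamma$.
\end{lemma}

\begin{proof}
For $m=1$ these cells are vertices of $\gamma$, and the claim is clear. Let $m\geq2$, orient $\gamma$, and let $\Theta\neq\Theta'$ be $m$-cells following $\gamma$. Put $\mu:=\min\{|\Theta|,|\Theta'|\}\geq m$. The paths $\gamma\cap\Theta$ and $\gamma\cap\Theta'$ have length at least $\mu/7$, and by (C2) their overlap is shorter than $\mu/14$. So their initial vertices are more than $m/14$ apart. For the cells meeting the given subpath, these initial vertices lie in an interval of length at most $n+m$.
\end{proof}

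Choose a geodesic $[e,g]$ for every $g\in G$, and put $[t,s]:=t[e,t^{-1}s]$. Fix $r\geq1$. A cell following a geodesic of length $r$ has size at most $7r$. Let $\mathcal{M}$ be the set of powers of two in $[1,7r]$, and put $\nu:=\#\mathcal{M}\leq1+\log_2(7r)$. For $m\in\mathcal{M}$, $j\in\mathbb{Z}$ and $t,s,s'\in G$, define three sets of vertices.

\begin{itemize}
\item $P_m(t,s)$ consists of the endpoints of the paths $[t,s]\cap\Theta$, where $\Theta$ is an $m$-cell following $[t,s]$.
\item $Q_j(t,s')$ consists of the vertices $v$ with $d(t,v)=j$ which lie on a cell that follows both $[t,s']$ and some geodesic starting at $t$ and passing through $v$.
\item $Z_m(s,s')$ consists of the vertices of the cells of size less than $2m$ which follow $[s,s']$ or $[s',s]$ and meet that geodesic within distance $2m$ of its midpoint.
\end{itemize}
Degenerate cells are allowed in all three definitions. The sets are equivariant under left translation, and $Z_m(s,s')=Z_m(s',s)$.

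\begin{lemma}\label{Counting}
Let $d(t,s)=d(t,s')=r$. For all $m\in\mathcal{M}$ and $j\in\mathbb{Z}$,
\[
\#P_m(t,s)\leq238\,r/m,\qquad\#Q_j(t,s')\leq301\,\nu,\qquad\#Z_m(s,s')\leq284\,m\nu.
\]
Moreover, after possibly interchanging $s$ and $s'$, there are $m\in\mathcal{M}$ and $v\in G$ with
\begin{equation}\label{Centroid}
v\in P_m(t,s)\cap Q_{r-d(v,s)}(t,s')\cap Z_m(s,s').
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Packing} and $m\leq7r$, we have $\#P_m(t,s)\leq2(14r/m+15)\leq238r/m$.

Next, let $\Theta$ be an $m'$-cell contributing to $Q_j(t,s')$, so that $m'\in\mathcal{M}$. It meets $[t,s']$ at a distance from $t$ between $j-m'$ and $j+m'$. By Lemma \ref{Packing} there are at most $43$ such cells for each $m'$. We claim that each contributes at most $7$ vertices. This is clear if $\Theta$ is degenerate. Otherwise, each vertex it contributes lies on an arc of $\Theta$ of length at least $|\Theta|/7$ along which $d(t,\cdot)$ is strictly monotone. Distinct maximal arcs of strict monotonicity share no edge, so at most $7$ of them are that long. Each contains at most one vertex at distance $j$ from $t$. This proves the second bound.

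For the third, let $m'\leq m$ be a power of two. For each of the two geodesics in the definition of $Z_m(s,s')$, at most $56m/m'+15\leq71m/m'$ of the $m'$-cells contribute, each with fewer than $2m'$ vertices. Summing over $m'$ and both geodesics gives $284m\nu$.

Finally, apply Lemma \ref{Switch} to $[t,s]$, $[t,s']$ and $[s,s']$, and interchange $s$ and $s'$ if it requires this. Let $m\in\mathcal{M}$ be such that the larger of $\Theta',\Theta''$ is an $m$-cell. Then $v\in P_m(t,s)$ by (3). Since $v$ lies on $[t,s]$, we have $d(t,v)=r-d(v,s)$, so (1) gives $v\in Q_{r-d(v,s)}(t,s')$. The vertex $v$ is within $m$ of $[t,s']$, so
\[
r\leq d(t,v)+d(v,s')\leq r+2m,\qquad\text{and hence}\qquad|d(v,s)-d(v,s')|\leq2m.
\]
Let $u$ be a vertex of $\Theta''$ on the third side. Then $d(u,v)<m$, and therefore $|d(u,s)-d(u,s')|\leq4m$. So $u$ is within $2m$ of the midpoint of that side, and $v\in Z_m(s,s')$ by (2).
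\end{proof}

The scale $m$ cancels in the product of the first and third bounds. It remains to apply the Cauchy--Schwarz inequality.

\begin{proof}[Proof of Theorem \ref{SphereEstimate}]
Put $k(t,s):=|x(t^{-1}s)|$. This kernel is invariant under left translation and vanishes unless $d(t,s)=r$. For $m\in\mathcal{M}$ define the invariant kernel
\[
Y_m(s,s'):=\sum_{v\in Z_m(s,s')}\ \sum_{t\in G}k(t,s)\,1_{P_m(t,s)}(v)\;k(t,s')\,1_{Q_{r-d(v,s)}(t,s')}(v).
\]
By \eqref{Centroid},
\begin{equation}\label{Domination}
|(x^\ast x)(g)|\leq\sum_{t\in G}k(t,e)k(t,g)\leq\sum_{m\in\mathcal{M}}\bigl(Y_m(e,g)+Y_m(e,g^{-1})\bigr),
\end{equation}
where we used $Y_m(g,e)=Y_m(e,g^{-1})$. Fix $m$, and put
\[
p(v):=\sum_{t\in G}k(t,e)^2\,1_{P_m(t,e)}(v),\qquad q_j(v,g):=\sum_{t\in G}k(t,g)^2\,1_{Q_j(t,g)}(v).
\]
Applying the Cauchy--Schwarz inequality first in $v$ and then in $t$ gives
\[
Y_m(e,g)^2\leq284\,m\nu\sum_{v\in G}p(v)\,q_{r-\ell(v)}(v,g).
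\]
By Lemma \ref{Counting}, $\sum_vp(v)\leq238(r/m)\Vert x\Vert_2^2$. For fixed $v$ and $j$, the substitution $h=t^{-1}g$ and equivariance give
\[
\sum_{g\in G}q_j(v,g)=\sum_{h\in G}|x(h)|^2\sum_{t\in G}1_{Q_j(e,h)}(t^{-1}v)=\sum_{h\in G}|x(h)|^2\,\#Q_j(e,h)\leq301\,\nu\Vert x\Vert_2^2.
\]
Hence
\[
\sum_{g\in G}Y_m(e,g)^2\leq284\cdot238\cdot301\,r\nu^2\Vert x\Vert_2^4\leq\tfrac14\cdot10^8\,r\nu^2\Vert x\Vert_2^4.
\]
The right-hand side of \eqref{Domination} has $2\nu$ terms, so $\Vert x^\ast x\Vert_2^2\leq10^8\,r\nu^4\Vert x\Vert_2^4$.
\end{proof}

\section{Examples}

\subsection{The Haagerup-type condition}

Let $E_n$ be the projection onto $\ell^2(S_n)$. The Haagerup-type condition of Ozawa and Rieffel asks for a constant $c$ such that $\Vert E_nxE_{n'}\Vert\leq c\Vert x\Vert_2$ for all $n,n'$ and all $x$ supported in a sphere. It holds for word lengths on hyperbolic groups \cite{OzawaRieffel}, and more generally for proper hyperbolic weakly geodesic length functions \cite{Austad26}. If $x$ is supported in $S_r$, it gives
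\[
\Vert x\Vert_4^4=\sum_{n=0}^{2r+1}\Vert E_n(x^\ast x)\Vert_2^2\leq2c^2(1+r)\Vert x\Vert_2^4.
\]
So it implies thin spheres with $\beta=1$, and Theorem \ref{Criterion} recovers the results of both papers on groups.

Thinness is strictly weaker. For $\mathbb{Z}^2$ with its standard generators, $\#S_r=4r$ for $r\geq1$, so $\Vert x\Vert_4^4\leq4r\Vert x\Vert_2^4$. The indicator function of one side of the square $S_r$ shows that the Haagerup-type condition fails. In $\mathbb{Z}^3$, the indicator function of one face of $S_r$ shows that \eqref{ThinInequality} fails for every $\beta<2$.

\subsection{Infinitely presented groups}

The following presentations are a variant of those of Thomas and Velickovic \cite{TV}.

\begin{example}
Let $I$ be any set of positive integers, choose integers $k_n\geq15$ for $n\in I$, and put
\[
G:=\langle a,b\mid(a^nb^n)^{k_n},\ n\in I\rangle.
\]
A common subword of the cyclic words with indices $n<n'$ contains neither $ba^nb$ nor $ab^na$, so it has length at most $2n$. Two distinct cyclic permutations of the relator with index $n$ have a common prefix of length less than $n$. Thus the symmetrized presentation satisfies $C'(1/14)$, and Corollary \ref{MainCorollary} applies.

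If all $k_n$ equal $15$, Greendlinger's lemma \cite[Chapter V]{LyndonSchupp} shows that $(a^nb^n)^{15}$ is trivial in $G$ exactly when $n\in I$. So the word problem is unsolvable whenever $I$ is not recursive. A finitely generated group has only countably many generating pairs, so we obtain continuum many isomorphism classes. In general $a^nb^n$ has order $k_n$ for $n\in I$, by (C1). If the $k_n$ are unbounded, then $G$ has finite subgroups of unbounded order.
\end{example}

\subsection{Odometers and isometric actions}

Let $G$ be a finitely generated $C'(1/14)$ group or a hyperbolic group, with a word length as above. Let $(G_i)_i$ be a decreasing sequence of finite index subgroups, and put $\Omega:=\varprojlim G/G_i$. The construction of Christensen and Ivan \cite{CI06} gives a spectral metric space on $C(\Omega)$, for which the action of $G$ is metrically equicontinuous, see \cite[Section 4]{Klisse23}. By Proposition \ref{Crossed}, the triple of \cite{HSWZ13} on $C(\Omega)\rtimes_rG$ is a spectral metric space. This extends the generalized Bunce--Deddens examples of \cite{Klisse23} to non-amenable groups.

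The same conclusion holds for $C(M)\rtimes_rG$ whenever $G$ acts by isometries on a closed connected Riemannian spin manifold $M$, equipped with its Dirac operator. In that case the semi-norm on $C^\infty(M)$ is invariant under the action.

\begin{thebibliography}{99}

\bibitem{AC04} C. Antonescu, E. Christensen, \emph{Metrics on group C$^\ast$-algebras and a non-commutative Arzel\`a--Ascoli theorem}, J. Funct. Anal. 214 (2004).

\bibitem{AD12} G. Arzhantseva, C. Dru\c{t}u, \emph{Geometry of infinitely presented small cancellation groups, Rapid Decay and quasi-homomorphisms}, arXiv:1212.5280.

\bibitem{Austad26} A. Austad, \emph{Compact quantum metric spaces from weakly geodesic length functions on hyperbolic groups}, arXiv:2608.28303.

\bibitem{AKK} A. Austad, J. Kaad, D. Kyed, \emph{Quantum metrics on crossed products with groups of polynomial growth}, arXiv:2312.12220.

\bibitem{AK26} A. Austad, D. Kyed, \emph{Length functions and quantum metrics on group algebras} (one version is titled \emph{Cartesian products of groups as quantum metric spaces}), arXiv:2611.18178.

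\bibitem{ChristRieffel} M. Christ, M. A. Rieffel, \emph{Nilpotent group C$^\ast$-algebras as compact quantum metric spaces}, Canad. Math. Bull. 60 (2017).

\bibitem{CI06} E. Christensen, C. Ivan, \emph{Spectral triples for AF C$^\ast$-algebras and metrics on the Cantor set}, J. Operator Theory 56 (2006).

\bibitem{Connes89} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems 9 (1989).

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, \emph{Schr\"odinger operators}, Springer, 1987.

\bibitem{GruberSisto} D. Gruber, A. Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier 68 (2018).

\bibitem{HSWZ13} A. Hawkins, A. Skalski, S. White, J. Zacharias, \emph{On spectral triples on crossed products arising from equicontinuous actions}, Math. Scand. 113 (2013).

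\bibitem{Klisse23} M. Klisse, \emph{Crossed products as compact quantum metric spaces}, arXiv:2303.17903.

\bibitem{Klisse26} M. Klisse, \emph{Word-length spectral triples of $(\mathbb{Z}/2\mathbb{Z})\wr\mathbb{F}_d$ are not metric}, arXiv:2608.12080.

\bibitem{LyndonSchupp} R. C. Lyndon, P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Moser} J. Moser, \emph{A new proof of De Giorgi's theorem concerning the regularity problem for elliptic differential equations}, Comm. Pure Appl. Math. 13 (1960).

\bibitem{OzawaRieffel} N. Ozawa, M. A. Rieffel, \emph{Hyperbolic group C$^\ast$-algebras and free-product C$^\ast$-algebras as compact quantum metric spaces}, Canad. J. Math. 57 (2005).

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. 3 (1998).

\bibitem{Rieffel02} M. A. Rieffel, \emph{Group C$^\ast$-algebras as compact quantum metric spaces}, Doc. Math. 7 (2002).

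\bibitem{Rieffel04} M. A. Rieffel, \emph{Gromov--Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. 168 (2004).

\bibitem{Sapir} M. Sapir, \emph{The rapid decay property and centroids in groups}, J. Topol. Anal. 7 (2015).

\bibitem{Strebel} R. Strebel, \emph{Small cancellation groups}, appendix to \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{TV} S. Thomas, B. Velickovic, \emph{Asymptotic cones of finitely generated groups}, Bull. London Math. Soc. 32 (2000).

\end{thebibliography}

\end{document}
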